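\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tT}{\widetilde{\mathcal{T}}}
\newcommand{\Tq}{\mathcal{T}_{qr}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
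\newcommand{\sv}{\mathsf{v}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\pdi}[1]{\langle #1\rangle}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\clos}{clos}
\DeclareMathOperator{\spc}{sp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rad}{r}

\title{The Radical of Commutative Banach Algebras Generated by Toeplitz Operators with Discontinuous Symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Toeplitz operators with quasi-radial and generalized pseudo-homogeneous symbols generate commutative Banach algebras on the weighted Bergman spaces of the ball. For continuous pseudo-homogeneous generators, Rodriguez Rodriguez proved that the radical of such an algebra is the closure of its polynomial elements. We determine these elements for all bounded measurable symbols, and we find the essential ranges which guarantee the density theorem in all dimensions. They are exactly the compact sets which lie on a line or have a convex polynomial hull. In every dimension greater than one we also construct a symbol, smooth away from one point of projective space, for which the radical is not even the closure of the nilpotent elements.
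\end{abstract}

\section{Introduction}

For $\lambda>-1$ let $dv_\lambda$ be the probability measure on the unit ball $\bB^n\subset\bC^n$ whose density is proportional to $(1-|z|^2)^\lambda$. The holomorphic functions in $L^2(\bB^n,dv_\lambda)$ form the Bergman space $\cA^2_\lambda(\bB^n)$. The Toeplitz operator $T_\varphi$ with symbol $\varphi\in L^\infty(\bB^n)$ is the compression to this space of multiplication by $\varphi$.

Vasilevski \cite{V10,V17} found families of commuting Toeplitz operators which do not commute with their adjoints. The Banach algebras they generate can have a nonzero radical. For quasi-homogeneous symbols, these algebras were analyzed by Bauer and Vasilevski \cite{BV12,BV13,BV15}.

Rodriguez Rodriguez \cite{R22} considered the algebra $\cT=\cT_\lambda(\mathbf d)$ generated by all Toeplitz operators with $k$-quasi-radial symbols and by $T_{c_1},\ldots,T_{c_m}$. Here $c_j$ is a circle-invariant function on the unit sphere of the $j$-th block of variables. Let $\tT$ be the dense subalgebra of polynomials in the $T_{c_j}$ with coefficients in the quasi-radial $C^*$-algebra. Assuming that the $c_j$ are continuous, he proved the \emph{density theorem}
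\begin{equation}\label{density}
\Rad\cT=\clos\bigl(\tT\cap\Rad\cT\bigr)
\end{equation}
\cite[Theorem 7.9 and Corollary 7.10]{R22}, and he described $\tT\cap\Rad\cT$ in three special cases \cite[Proposition 7.4]{R22}. The recent paper \cite{R26} obtains the maximal ideal space and the Gelfand transform for a wider class of symbols, again under continuity assumptions.

The algebra $\cT$ is commutative for all bounded measurable $c_j$, so one may ask whether \eqref{density} needs any hypothesis. We show that it does, and we find the optimal hypothesis on the range of the symbols.

Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:symbols} studies the matrices attached to one bounded symbol. In Section \ref{sec:poly} we describe $\tT\cap\Rad\cT$ for arbitrary bounded symbols and show that its closure is an explicit ideal $\cN$ (Theorem \ref{thm:poly}). In Section \ref{sec:adm} we prove that $\Rad\cT=\cN$ under a local condition on the symbols (Theorem \ref{thm:adm}). This condition covers continuous symbols, jump discontinuities and all bounded pseudo-homogeneous symbols.

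Section \ref{sec:counter} contains two constructions in which \eqref{density} fails. The first works with three-valued symbols on $\bB^3$. The second works already on $\bB^2$ and produces a radical element which is not a limit of nilpotents. In Section \ref{sec:range} we conclude that, if some block has dimension at least three, then \eqref{density} holds for all symbols with essential range $K$ if and only if $K$ lies on a line or its polynomial hull is convex (Theorem \ref{thm:main}). When the largest block has dimension two, we prove this equivalence only for closures of domains.

\section{Preliminaries}\label{sec:prelim}

Fix positive integers $k_1\le\cdots\le k_m$ with sum $n$, and write $z=(z_{(1)},\ldots,z_{(m)})$ with $z_{(j)}\in\bC^{k_j}$. For $\ka\in\bZ_+^m$ let $H_\ka$ be the space of polynomials which are homogeneous of degree $\ka_j$ in $z_{(j)}$ for each $j$. Then $\cA^2_\lambda(\bB^n)=\bigoplus_\ka H_\ka$. We write $Q^{(j)}_d$ for the orthogonal projection onto $\bigoplus_{\ka_j=d}H_\ka$.

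The polynomially convex hull of a compact set $K\subset\bC$ is denoted by $\widehat K$, the essential range of a function $c$ by $R(c)$, and the spectral radius of $A$ by $\rad(A)$. On a commutative Banach algebra, $\rad$ is a continuous seminorm whose kernel is the radical.

\subsection{The algebra $\cT_\lambda(L^\infty_{k-qr})$}

A symbol is \emph{$k$-quasi-radial} if it depends only on the radii $r_j=|z_{(j)}|$. The corresponding Toeplitz operators generate a commutative $C^*$-algebra $\Tq=\cT_\lambda(L^\infty_{k-qr})$. It consists of operators $D_\gamma=\bigoplus_\ka\gamma(\ka)I_{H_\ka}$ \cite{V10}, and we identify $D_\gamma$ with $\gamma$.

Let $SO$ be the algebra of bounded sequences $\gamma$ on $\bZ_+$ such that $\gamma(d)-\gamma(d')\to0$ as $(d+1)/(d'+1)\to1$. By \cite{BHV}, the eigenvalue sequences of the radial Toeplitz operators on any $\cA^2_\lambda(\bB^q)$ generate the $C^*$-algebra $SO$. Consequently
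\begin{equation}\label{SO}
\bigl(\ka\mapsto\gamma(\ka_j)\bigr)\in\Tq\qquad\text{for all }\gamma\in SO,\quad j=1,\ldots,m.
\end{equation}
Indeed, let $e\in H_\ka$ be a normalized monomial. With respect to $|e|^2dv_\lambda$, the vector $(r_1^2,\ldots,r_m^2,1-|z|^2)$ has the Dirichlet law with parameters $(\ka_1+k_1,\ldots,\ka_m+k_m,\lambda+1)$. So $r_j^2/(r_j^2+1-|z|^2)$ has the law $\mathrm{Beta}(\ka_j+k_j,\lambda+1)$, and the symbols depending on this quotient reproduce the radial eigenvalue sequences of $\cA^2_\lambda(\bB^{k_j})$.

In particular $Q^{(j)}_d\in\Tq$, as was shown in \cite{BV13}. Thus the maximal ideal space $M$ of $\Tq$ is a compactification of $\bZ_+^m$, and each coordinate extends to a continuous map $M\ni\mu\mapsto\mu_j\in\bZ_+\cup\{\infty\}$. A bounded function on $\bZ_+^m$ belongs to $\Tq$ if and only if it has a limit at every $\mu\in M$. We put
\[
J(\mu)=\{j:\mu_j<\infty\},\qquad
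\mathcal I_j=\{\gamma\in\Tq:\gamma(\mu)=0\text{ whenever }\mu_j=\infty\}.
\]
By compactness, $\sup_{\ka_j=d}|\gamma(\ka)|\to0$ as $d\to\infty$ for every $\gamma\in\mathcal I_j$.

\subsection{The algebra $\cT_\lambda(\mathbf d)$}

Let $\bS$ be the unit sphere of $\bC^q$, with normalized measure $\sigma$, and let $\bP=\bS/\bT$ be the projective space. Functions on $\bP$ are regarded as circle-invariant functions on $\bS$. Let $\bH_d\subset L^2(\bS)$ be the space of homogeneous holomorphic polynomials of degree $d$, let $\Pi_d$ be the projection onto it, and put $N_d=\dim\bH_d=\binom{d+q-1}{q-1}$. For $c\in L^\infty(\bP)$ set
\[
T_d(c)f=\Pi_d(cf),\qquad f\in\bH_d .
\]

A \emph{generalized pseudo-homogeneous symbol} is a function $c_j(z_{(j)}/|z_{(j)}|)$ with $c_j\in L^\infty(\bP)$ and $q=k_j$. Matching normalized monomials identifies $H_\ka$ with $\bH_{\ka_1}\otimes\cdots\otimes\bH_{\ka_m}$, the $j$-th factor being formed with $q=k_j$. Integration in polar coordinates gives \cite[Section 3]{R22}
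\begin{equation}\label{tensor}
T_{c_j}=\bigoplus_\ka I\otimes\cdots\otimes T_{\ka_j}(c_j)\otimes\cdots\otimes I .
\end{equation}

We write $T=(T_{c_1},\ldots,T_{c_m})$. The algebra $\tT$ consists of the finite sums $\sum_\rho D_{\gamma_\rho}T^\rho$ with $\gamma_\rho\in\Tq$, and $\cT=\cT_\lambda(\mathbf d)$ is its norm closure. As in \cite[Section 7]{R22}, let
\[
h_{j,d}(X)=\prod_{\zeta\in\spc T_d(c_j)}(X-\zeta),
\]
where each eigenvalue is taken once. We define
\[
\cN=\text{the closed ideal of $\cT$ generated by all operators }Q^{(j)}_dh_{j,d}(T_{c_j}).
\]
These generators are nilpotent. Hence, if $\Nil\cT$ denotes the ideal of nilpotent elements,
\begin{equation}\label{chain}
\cN\subset\clos(\Nil\cT)\subset\Rad\cT .
\end{equation}

\section{Bounded generalized pseudo-homogeneous symbols}\label{sec:symbols}

In this section we work with one block, of dimension $q$. The unit vectors $k^d_x=\sqrt{N_d}\,\pdi{\cdot,x}^d$, $x\in\bS$, satisfy $f(x)=\sqrt{N_d}\pdi{f,k_x^d}$ for $f\in\bH_d$. Therefore
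\begin{equation}\label{kernel}
T_d(c)=N_d\int_{\bS}c(x)\pdi{\cdot,k^d_x}k^d_x\,d\sigma(x),\quad
\tr T_d(c)=N_d\int c\,d\sigma,\quad \|T_d(c)\|\le N_d\|c\|_{L^1}.
\end{equation}

Let $\Pi=\sum_d\Pi_d$, and let $\mathbf T_g$ be the Toeplitz operator with symbol $g\in L^\infty(\bS)$ on the Hardy space $H^2=\bigoplus_d\bH_d$. For $c\in L^\infty(\bP)$ we have $\mathbf T_c=\bigoplus_dT_d(c)$. If $f\in C(\bS)$, then $\Pi$ commutes with multiplication by $f$ modulo compact operators \cite{Cob}. So $\mathbf T_f\mathbf T_g-\mathbf T_{fg}$ and $\mathbf T_g\mathbf T_f-\mathbf T_{fg}$ are compact for all bounded $g$. Moreover, for $f\in C(\bP)$ the numbers $\eta_d(f)=\|(I-\Pi)f\Pi_d\|+\|(I-\Pi)\bar f\Pi_d\|$ tend to zero, and for $g\in L^\infty(\bP)$
\begin{equation}\label{semi}
\|T_d(f)T_d(g)-T_d(fg)\|,\ \|T_d(g)T_d(f)-T_d(fg)\|\le\eta_d(f)\|g\|_\infty .
\end{equation}

Fix $c\in L^\infty(\bP)$. Let $s_d(\zeta)$ be the least singular value of $T_d(c)-\zeta$; it is a $1$-Lipschitz function of $\zeta$. For an ultrafilter $\omega$ on $\bZ_+$ we define the \emph{limit spectrum}
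\[
\Sigma_\omega(c)=\{\zeta\in\bC:\lim_\omega s_d(\zeta)=0\}.
\]
This is a compact set. If $\omega$ is the principal ultrafilter at $d$, it equals $\spc T_d(c)$.

The first lemma is a standard fact of Szeg\H{o} type. We write $\|A\|_2^2=N_d^{-1}\tr A^*A$ for $A\in\cL(\bH_d)$.

\begin{lem}\label{lem:szego}
For all $f,g\in L^\infty(\bP)$ we have $\|T_d(f)T_d(g)-T_d(fg)\|_2\to0$. Moreover, $R(c)\subset\Sigma_\omega(c)$ for every free ultrafilter $\omega$.
\end{lem}
\begin{proof}
From $T_d(f)^*T_d(f)\le T_d(|f|^2)$ and \eqref{kernel} we get $\|T_d(f)\|_2\le\|f\|_{L^2}$. The first claim follows from \eqref{semi} on approximating $f$ in $L^2$ by continuous functions. It implies that $\|T_d(g)\|_2\to\|g\|_{L^2}$. If $\zeta\in R(c)$ and $g$ is the indicator of $\{|c-\zeta|<\eps\}$, then
\[
s_d(\zeta)\|T_d(g)\|_2\le\|T_d(c-\zeta)T_d(g)\|_2\le\eps\|g\|_{L^2}+o(1).
\]
Hence $s_d(\zeta)\to0$.
\end{proof}

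The next proof uses the coherent state argument from the quantum de Finetti theorem \cite{CKMR}.

\begin{lem}\label{lem:slow}
For $d,r\ge0$ we have $s_{d+r}(\zeta)\ge s_d(\zeta)-\|c-\zeta\|_\infty\sqrt{1-N_d/N_{d+r}}$.
\end{lem}
\begin{proof}
We may take $\zeta=0$. Put $\theta=N_d/N_{d+r}\le1$. Since $\pdi{k_x^d,k_y^d}=\pdi{y,x}^d$, there is an isometry $W\colon\bH_{d+r}\to\bH_d\otimes\bH_r$ with $Wk_x^{d+r}=k_x^d\otimes k_x^r$. Let $V$ be the inclusion of $\bH_d\otimes\bH_r$ into $L^2(\bS,\bH_r)$, so that $V^*cV=T_d(c)\otimes I$.

Take a unit vector $f\in\bH_{d+r}$ and put $F=VWf$. The component of $F(x)$ along $k_x^r$ is $F_0(x)=\sqrt\theta f(x)k_x^r$. Hence $\|F-F_0\|^2=1-\theta$. By \eqref{kernel},
\[
V^*(cF_0)=\sqrt{\theta N_d}\int c(x)f(x)\,k_x^d\otimes k_x^r\,d\sigma(x)=\theta\,WT_{d+r}(c)f .
\]
Thus $s_d(0)\le\|V^*(cF)\|\le\|T_{d+r}(c)f\|+\|c\|_\infty\sqrt{1-\theta}$.
\end{proof}

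We will need to know that the limit spectra of a nonconstant symbol are infinite, even if the symbol takes finitely many values. Related statements are the connectedness of the spectrum of a self-adjoint Toeplitz operator on the sphere \cite{XYY} and the gap-filling theorems for Landau levels \cite{LT}. Our statement has to hold along an arbitrary sequence of degrees. We prove it with a Koszul--Dirac operator, in the spirit of \cite{Arv}.

\begin{prop}\label{prop:infinite}
If $\omega$ is free, then $R(c)$ lies in one connected component of $\Sigma_\omega(c)$. In particular, $\Sigma_\omega(c)$ is infinite unless $c$ is constant.
\end{prop}
\begin{proof}
Suppose not. Then $q\ge2$, and $\Sigma_\omega(c)$ is the union of disjoint compact sets $\Sigma_1,\Sigma_2$ which both meet $R(c)$. Thus $a=\sigma(c^{-1}(\Sigma_1))$ satisfies $0<a<1$. Choose a cycle $\Gamma$ in $\bC\setminus\Sigma_\omega(c)$ whose index takes only the values $0$ and $1$, and equals $1$ on $\Sigma_1$ and $0$ on $\Sigma_2$.

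By equicontinuity, there are $\delta>0$ and integers $D_i\to\infty$ with $s_{D_i}\ge2\delta$ on $\Gamma$. By Lemma \ref{lem:slow}, there is $\eps>0$ such that $s_d\ge\delta$ on $\Gamma$ for all $d\in\Lambda_i=[D_i,(1+\eps)D_i]$. For these $d$ let
\[
E_d=\frac1{2\pi i}\int_\Gamma(\zeta-T_d(c))^{-1}d\zeta,\qquad r_d=\operatorname{rank}E_d=\tr E_d .
\]
Lemma \ref{lem:szego} shows that $\|(\zeta-T_d(c))^{-1}-T_d((\zeta-c)^{-1})\|_2\to0$ for $\zeta\in\Gamma$, as $d\to\infty$ in $\bigcup_i\Lambda_i$. Taking traces and integrating over $\Gamma$, we get
\begin{equation}\label{rank}
\max_{d\in\Lambda_i}|r_d-aN_d|=o(D_i^{q-1}).
\end{equation}

Let $L_l$ be exterior multiplication by the $l$-th basis vector on $\bigwedge\bC^q$. On $H^2\otimes\bigwedge\bC^q$ consider
\[
\mathcal D=\sum_{l=1}^q\bigl(\mathbf T_{z_l}\otimes L_l+\mathbf T_{\bar z_l}\otimes L_l^*\bigr).
\]
Its symbol is continuous and self-adjoint, and has square $I$. So $\mathcal D^2-I$ and $[\mathcal D,\mathbf T_c\otimes I]$ are compact. The mutually orthogonal spaces $G_d=\bigoplus_{p=0}^q\bH_{d+p}\otimes\bigwedge^p\bC^q$ reduce both $\mathcal D$ and $\mathbf T_c\otimes I$. Hence the norms of these two compact operators on $G_d$ tend to zero.

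Let $d$ and $d+q$ lie in $\Lambda_i$, and put $F_d=\bigoplus_pE_{d+p}\otimes I$ on $G_d$. The resolvent integral gives $\|[\mathcal D,F_d]\|\to0$ on $G_d$ as $i\to\infty$. So $F_d\mathcal D$ is injective on the range of $F_d$ for large $i$. As it reverses the parity of $p$, the even and odd parts of this range have the same dimension:
\[
\sum_{p=0}^q(-1)^p\binom qp r_{d+p}=0 .
\]
Thus $r_d$ agrees on $\Lambda_i$ with a polynomial of degree at most $q-1$, whose $(q-1)$-th difference is an integer $b_i$. The $(q-1)$-th difference of $N_d$ is $1$. Taking $(q-1)$-th differences with step $h=\lfloor\eps D_i/q\rfloor$ in \eqref{rank}, we obtain $|b_i-a|h^{q-1}=o(D_i^{q-1})$. So $b_i\to a$, which contradicts $0<a<1$.
\end{proof}

\section{The ideal $\tT\cap\Rad\cT$}\label{sec:poly}

In this section $c_1,\ldots,c_m$ are arbitrary bounded symbols. For $A=\sum_\rho D_{\gamma_\rho}T^\rho\in\tT$ and $\mu\in M$ we put
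\[
P_\mu(X)=\sum_\rho\gamma_\rho(\mu)X^\rho .
\]
If some $c_j$ is constant, we choose the representation of $A$ so that $X_j$ does not occur.

Dividing $P_\mu$ successively by the polynomials $h_{j,\mu_j}(X_j)$, $j\in J(\mu)$, leaves a remainder $P'_\mu$. It is the Lagrange interpolant of $P_\mu$ in these variables at the nodes $\spc T_{\mu_j}(c_j)$, so it does not depend on the order of the divisions.

If $\omega$ is an ultrafilter on $\bZ_+^m$ converging to $\mu$, let $\omega_j$ be its image under the $j$-th coordinate, and let
\[
Z_\omega=\Sigma_{\omega_1}(c_1)\times\cdots\times\Sigma_{\omega_m}(c_m).
\]
The ultrafilter $\omega_j$ is principal at $\mu_j$ if $j\in J(\mu)$, and it is free otherwise.

\begin{lem}\label{lem:joint}
We have $|P_\mu(\zeta)|\le\rad(A)$ for all $\zeta\in Z_\omega$.
\end{lem}
\begin{proof}
Choose unit vectors $g_{j,d}\in\bH_d$ minimizing $\|(T_d(c_j)-\zeta_j)g_{j,d}\|$, and put $g_\ka=\bigotimes_jg_{j,\ka_j}$. By \eqref{tensor}, $\lim_\omega\|(A-P_\mu(\zeta))g_\ka\|=0$. So $P_\mu(\zeta)\in\spc A$.
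\end{proof}

The following theorem removes both the continuity assumption and the restriction to special cases from \cite[Proposition 7.4]{R22}. Division by the $h_{j,d}$ was used there as well. The additional point is to let the order of the divisions depend on $\ka$.

\begin{thm}\label{thm:poly}
For arbitrary bounded symbols, $\tT\cap\Rad\cT$ is the ideal of $\tT$ generated by the operators
\begin{equation}\label{typical}
D_\gamma\bigoplus_{d:\ \deg h_{j,d}\le L}Q^{(j)}_dh_{j,d}(T_{c_j}),\qquad 1\le j\le m,\quad L\in\bZ_+,\quad\gamma\in\mathcal I_j .
\end{equation}
Its closure is $\cN$. In particular, \eqref{density} holds if and only if $\Rad\cT=\cN$.
\end{thm}
\begin{proof}
The polynomials $h_{j,d}$ of degree at most $L$ have uniformly bounded coefficients. If $\gamma\in\mathcal I_j$ and $\beta$ is a bounded sequence, then $\sum_d\beta(d)D_\gamma Q^{(j)}_d$ converges in norm. Hence \eqref{typical} belongs to $\tT$, and it is a norm convergent sum of elements of $\cN$. Also, every generator of $\cN$ has the form \eqref{typical}, with $D_\gamma=Q_d^{(j)}$. It remains to show that each $A\in\tT\cap\Rad\cT$ lies in the ideal generated by \eqref{typical}.

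We first claim that $P'_\mu=0$ for all $\mu\in M$. Take $\omega$ converging to $\mu$. By Lemma \ref{lem:joint}, $P_\mu$ vanishes on $Z_\omega$, and then so does $P'_\mu$. The degree of $P'_\mu$ in each $X_j$ is smaller than the cardinality of $\Sigma_{\omega_j}(c_j)$. For $j\in J(\mu)$ this holds by construction. For the other $j$ it follows from Proposition \ref{prop:infinite} and our convention on constant symbols. A polynomial with these degrees which vanishes on the product $Z_\omega$ is zero.

Let $L$ bound the degrees of the $P_\mu$ in each variable. For $\ka\in\bZ_+^m$, order the indices $j$ by increasing $\ka_j$, breaking ties by the size of $j$. Divide $P_\ka$ successively by the $h_{j,\ka_j}(X_j)$ in this order. Since $P'_\ka=0$, we obtain
\begin{equation}\label{division}
P_\ka(X)=\sum_{j=1}^mU_{j,\ka}(X)\,h_{j,\ka_j}(X_j).
\end{equation}
The quotient $U_{j,\ka}$ is zero if $\deg h_{j,\ka_j}>L$. All the quotient and remainder maps are linear and uniformly bounded on the space of polynomials of degree at most $L$ in each variable.

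Let $\ka\to\mu$. Eventually $\ka_j=\mu_j$ for $j\in J(\mu)$, and these indices come first, in a fixed order. So $U_{j,\ka}$ converges for $j\in J(\mu)$, and the remainder after these divisions tends to $P'_\mu=0$. By uniform boundedness, $U_{j,\ka}\to0$ for $j\notin J(\mu)$. Therefore every coefficient of $U_{j,\ka}$, as a function of $\ka$, belongs to $\mathcal I_j$. Substituting $T$ for $X$ in \eqref{division} expresses $A$ as a finite sum of operators \eqref{typical} multiplied by monomials $T^\rho$.
\end{proof}

\section{The radical for admissible symbols}\label{sec:adm}

\begin{defn}
A symbol $c\in L^\infty(\bP)$ is \emph{admissible} if for every $x\in\bP$ there is $c_x\in L^\infty(\bP)$ such that $\|c-c_x\|_{L^\infty(U)}\to0$ as the neighborhood $U$ shrinks to $x$, and at least one of the following holds:
\begin{enumerate}
\item[(N)] $\|[T_d(c_x),T_d(c_x)^*]\|\to0$ as $d\to\infty$;
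\item[(C)] $\conv R(c_x)\subset\widehat{R(c)}$.
\end{enumerate}
\end{defn}

If $R(c_x)$ lies on a line, then the matrices $T_d(c_x)$ are normal. So $c$ is admissible if at each point its essential cluster values are collinear. This includes continuous symbols, and symbols which jump between two one-sided limits along a smooth hypersurface. Taking $c_x=c$, we see that $c$ is also admissible if $R(c)$ lies on a line or $\widehat{R(c)}$ is convex.

Finally, the pseudo-homogeneous symbols of \cite{V17},
\[
c(z)=b(|z_1|,\ldots,|z_q|)\prod_l(z_l/|z_l|)^{p_l},\qquad p\in\bZ^q,\quad p_1+\cdots+p_q=0,
\]
are admissible for every bounded measurable $b$. For $p=0$ the matrices $T_d(c)$ are diagonal. For $p\ne0$ the set $R(c)$ is invariant under rotations, so $\widehat{R(c)}$ is a disk or a point.

We use the theorem of Crouzeix and Palencia \cite{CP} in its complete form. It says that if the numerical range of $A$ lies in a compact convex set $C$, and $B_0,\ldots,B_L$ are square matrices of the same size, then
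\begin{equation}\label{CP}
\Bigl\|\sum_rA^r\otimes B_r\Bigr\|\le(1+\sqrt2)\max_{\zeta\in C}\Bigl\|\sum_r\zeta^rB_r\Bigr\| .
\end{equation}

\begin{lem}\label{lem:vN}
Let $c_j$ be admissible, and let $\omega$ be an ultrafilter on $\bZ_+^m$ such that $\omega_j$ is free. Let $B_{0,\ka},\ldots,B_{L,\ka}$ be uniformly bounded operators on finite-dimensional Hilbert spaces $E_\ka$. Then
\[
\lim_\omega\Bigl\|\sum_rT_{\ka_j}(c_j)^r\otimes B_{r,\ka}\Bigr\|
\le(1+\sqrt2)\max_{\zeta\in\Sigma_{\omega_j}(c_j)}\lim_\omega\Bigl\|\sum_r\zeta^rB_{r,\ka}\Bigr\| .
\]
\end{lem}
\begin{proof}
Write $c=c_j$ and $\Sigma=\Sigma_{\omega_j}(c)$. We work in the $C^*$-algebra of bounded families of operators on the spaces $\bH_{\ka_j}\otimes E_\ka$, modulo the families whose norms tend to zero along $\omega$. Let $t_g$ and $b_r$ be the classes of $T_{\ka_j}(g)\otimes I$ and $I\otimes B_{r,\ka}$, and put $P(t)=\sum_rt^rb_r$. The spectrum of $t_c$ is $\Sigma$. By \eqref{semi}, $t_ft_g=t_gt_f=t_{fg}$ whenever $f$ is continuous.

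Let $\mathfrak C$ be the $C^*$-algebra generated by $t_c$, the $b_r$ and the $t_f$ with $f\in C(\bP)$. Choose an irreducible representation $\pi$ of $\mathfrak C$ with $\|\pi(P(t_c))\|=\|P(t_c)\|$. The $t_f$ are central, so there is $x\in\bP$ with $\pi(t_f)=f(x)I$ for all $f\in C(\bP)$.

Let $w(t)$ be either $P(t)$ or $[t,t^*]$. If $f$ is continuous, $0\le f\le1$ and $f(x)=1$, then
\[
\|\pi(w(t_c))\|\le\|t_fw(t_c)\|\le\|w(t_{c_x})\|+C\|f(c-c_x)\|_\infty ,
\]
with $C$ independent of $f$. Shrinking the support of $f$ gives $\|\pi(w(t_c))\|\le\|w(t_{c_x})\|$.

In case (N), it follows that $\pi(t_c)$ is normal. It then commutes with $\pi(\mathfrak C)$, so it is a scalar $\zeta\in\Sigma$. Hence $\|P(t_c)\|\le\|\sum_r\zeta^rb_r\|$.

In case (C), the numerical range of $T_d(c_x)$ lies in $\conv R(c_x)$, which is contained in $\widehat\Sigma$ by Lemma \ref{lem:szego}. By \eqref{CP} and the maximum principle,
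\[
\|P(t_c)\|\le\|P(t_{c_x})\|\le(1+\sqrt2)\lim_\omega\max_{\zeta\in\Sigma}\Bigl\|\sum_r\zeta^rB_{r,\ka}\Bigr\| .
\]
The limit and the maximum can be interchanged by equicontinuity.
\end{proof}

\begin{thm}\label{thm:adm}
If $c_1,\ldots,c_m$ are admissible, then $\Rad\cT=\cN$, and \eqref{density} holds.
\end{thm}
\begin{proof}
For $\mu\in M$ define seminorms on $\cT$ by
\[
\|A\|_\mu=\limsup_{\ka\to\mu}\|A|_{H_\ka}\|,\qquad\delta_\mu(A)=\inf_{N\in\cN}\|A-N\|_\mu .
\]
We claim that there is a constant $C_\mu$ with
\begin{equation}\label{local}
\delta_\mu(A)\le C_\mu\rad(A),\qquad A\in\cT .
\end{equation}
Both sides are continuous in $A$, so we may assume that $A\in\tT$.

Put $J=J(\mu)$. The projection $Q=\prod_{j\in J}Q^{(j)}_{\mu_j}$ is the identity on $H_\ka$ for $\ka$ near $\mu$. Since $\|A-P_\mu(T)\|_\mu=0$ and $Q\,(P_\mu-P'_\mu)(T)\in\cN$, we have $\delta_\mu(A)\le\|P'_\mu(T)\|_\mu$. Choose an ultrafilter $\omega$ converging to $\mu$ along which this last upper limit is attained. By Lagrange's formula,
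\[
P'_\mu(X)=\sum_\zeta\ell_\zeta(X_J)\,P_\mu(\zeta,X_{J^c}).
\]
Here $\zeta$ runs over the finite set $\prod_{j\in J}\spc T_{\mu_j}(c_j)$, and the polynomials $\ell_\zeta$ depend only on $\mu$. Apply Lemma \ref{lem:vN} to one variable $X_j$, $j\notin J$, at a time, taking for $E_\ka$ the product of the other tensor factors. Together with Lemma \ref{lem:joint}, this gives
\[
\lim_\omega\|P_\mu(\zeta,T_{J^c})|_{H_\ka}\|\le(1+\sqrt2)^m\max_{Z_\omega}|P_\mu|\le(1+\sqrt2)^m\rad(A).
\]
So \eqref{local} holds with $C_\mu=(1+\sqrt2)^m\sum_\zeta\|\ell_\zeta(T_J)\|$.

Now let $A\in\Rad\cT$ and $\eps>0$. By \eqref{local}, there are a finite open cover $(U_i)$ of $M$ and elements $A_i\in\cN$ such that $\|(A-A_i)|_{H_\ka}\|<\eps$ for $\ka\in U_i$. If $(\gamma_i)\subset C(M)=\Tq$ is a partition of unity subordinate to this cover, then $\|A-\sum_iD_{\gamma_i}A_i\|\le\eps$. Hence $A\in\cN$, and \eqref{density} follows from Theorem \ref{thm:poly}.
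\end{proof}

\section{Radical elements outside $\cN$}\label{sec:counter}

We now show that each inclusion in \eqref{chain} can be strict. Fix an index $j$ and put $q=k_j$. For $c\in L^\infty(\bP)$ let $\cB(c)$ be the Banach algebra on $H^2$ generated by $\mathbf T_c$ and the operators $D_\gamma=\bigoplus_d\gamma(d)I$ with $\gamma\in SO$. If $c_j=c$, then by \eqref{SO} and \eqref{tensor}
\[
A=\bigoplus_dA_d\ \longmapsto\ A^{(j)}=\bigoplus_\ka I\otimes\cdots\otimes A_{\ka_j}\otimes\cdots\otimes I
\]
is an isometric homomorphism of $\cB(c)$ into $\cT$.

We write $H_{[d]}$ for the space $H_\ka$ with $\ka_j=d$ and all other coordinates zero, and we identify it with $\bH_d$. On these spaces the operators $T_{c_l}$, $l\ne j$, act as scalars. Adding a constant to $c$ does not change the algebras, so we may translate its range freely.

\subsection{Blocks of dimension at least three}

\begin{thm}\label{thm:three}
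Let $k_j\ge3$. Let $K\subset\bC$ be a compact set which does not lie on a line and for which $\widehat K$ is not convex. There is a symbol $c_j$ with $R(c_j)=K$ such that, for any choice of the other symbols, $\cT$ contains an element of square zero which does not belong to $\cN$.
\end{thm}
\begin{proof}
\emph{Step 1: the range.} If $K$ contained the boundary of $\conv K$, then $\widehat K=\conv K$. So there is a point $\zeta_1\notin K$ on this boundary. Let $\ell$ be a supporting line at $\zeta_1$. Then $\zeta_1=\theta_1a_1+\theta_2a_2$ with distinct $a_1,a_2\in K\cap\ell$ and positive $\theta_1,\theta_2$ of sum $1$. After a translation we have $0\in K\setminus\ell$, so $a_1$ and $a_2$ are linearly independent over $\bR$. The compact star-shaped set $S=\{sa:0\le s\le1,\ a\in K\}$ meets $\ell$ only in $K\cap\ell$. Hence $\zeta_1\notin S$.

\emph{Step 2: a Jordan block in $q-1$ variables.} Choose disjoint closed sets $E_1,E_2\subset\bT$ with normalized measures close to $\theta_1,\theta_2$, each consisting of three arcs permuted by the rotation through $2\pi/3$. Then $\int_{E_1}t=\int_{E_2}t=0$, with respect to Haar measure. Deleting short open arcs centered at the three midpoints changes such an integral by any prescribed small complex number. So we can arrange that $\int_{E_1}t=\eta a_2$ and $\int_{E_2}t=-\eta a_1$ with a small $\eta>0$. The function $\beta=a_11_{E_1}+a_21_{E_2}$ then satisfies
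\[
\int\beta t=0,\qquad\int\beta\bar t=\eta(a_1\bar a_2-a_2\bar a_1)\ne0 .
\]

On the unit sphere of $\bC^{q-1}$ let $G=\{\xi:\min_r|\xi_r|\ge\delta\}$ with a small $\delta>0$, and put
\[
b(\xi)=1_G(\xi)\,\beta\bigl(\xi_1\bar\xi_2/|\xi_1\xi_2|\bigr).
\]
Let $B_l=T_l(b)$, formed in $q-1$ variables. The set $G$ is invariant under permutations and rotations of the coordinates. So in the monomial basis all diagonal entries of $B_1$ equal $\zeta_0=\sigma(G)\int\beta$, and exactly one off-diagonal entry is nonzero. Thus
\[
B_1=\zeta_0I+Y,\qquad Y\ne0,\qquad Y^2=0 .
\]
We make the above choices so that $\zeta_0$ is close to $\zeta_1$. Then $\zeta_0\notin S'$ for some closed $\rho$-neighborhood $S'$ of $S$. The set $S'$ is again star-shaped.

We have $b=a_11_{F_1}+a_21_{F_2}$ with disjoint closed sets $F_1,F_2$. Inserting a continuous function which is $1$ on $F_1$ and $0$ on $F_2$, we see that the product of the Toeplitz operators with symbols $1_{F_1}$ and $1_{F_2}$ is compact. Both are positive contractions, so the essential spectrum of $\bigoplus_lB_l$ lies in $[0,a_1]\cup[0,a_2]\subset S$. Consequently, for $\zeta\notin S$ the least singular values of $B_l-\zeta$ have a positive lower limit. By equicontinuity and compactness, there is $L\ge1$ with
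\begin{equation}\label{tail}
\spc\Bigl(\bigoplus_{l>L}B_l\Bigr)\subset S'.
\end{equation}

\emph{Step 3: isolating the Jordan block.} For a compact interval $J\subset(0,\infty)$ put
\[
w_l=\frac1{(l+q-2)!}\int_Jy^{l+q-2}e^{-y}\,dy .
\]
Take $J$ so long that $\zeta_*=w_1\zeta_0\notin S'$. If $J$ is replaced by $sJ$, then $w_l/w_1$ is real analytic in $s>0$ and behaves like a positive multiple of $s^{l-1}$ as $s\to0$. So it is nonconstant for $l\ne1$. After a slight dilation of $J$, the point $\zeta_*$ is therefore not an eigenvalue of any $w_lB_l$ with $l\le L$, $l\ne1$.

Let $Z$ be the union of $S'$ and these finitely many eigenvalues. It is compact, its complement is connected, and $\zeta_*\notin Z$. Hence there is a polynomial $\Theta$ with $\Theta(\zeta_*)=1$ and $|\Theta|\le1/4$ on $Z$. Consider the family $\mathcal M$ of the matrices
\[
w_lB_l\quad(l\le L,\ l\ne1),\qquad wB_l\quad(l>L,\ 0\le w\le1),\qquad sI\quad(s\in S).
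\]
By \eqref{tail} and compactness, their resolvents are uniformly bounded on $\{|\Theta|\ge1/3\}$. So there is $\eps>0$ such that every operator within $\eps$ of a direct sum of members of $\mathcal M$ has its spectrum in $\{|\Theta|<1/3\}$. We also require that $|\Theta(\zeta)-1|\le1/3$ for $|\zeta-\zeta_*|\le\eps$.

\emph{Step 4: the symbol.} Write $z=(z',z_q)\in\bS$, $u=|z'|^2$ and $\xi=z'/|z'|$. Put $D_i=i!$ and $J_i=D_i^{-1}J$ for $i\ge i_0$, where $i_0$ is large. These are disjoint subintervals of $(0,1)$. Choose points $a'_i\in K$, for odd $i\geq i_0$, which are dense in $K$. Define
\[
c(z)=\begin{cases}b(\xi),&u\in J_i,\ i\text{ even},\\ a'_i,&u\in J_i,\ i\text{ odd},\\0,&\text{otherwise}.\end{cases}
\]
Then $R(c)=K$. Since $c$ is invariant under rotations of $z_q$, the matrix $T_d(c)$ preserves the degree $l$ in $z'$. Polar coordinates give $T_d(c)=\bigoplus_{l=0}^dC_{d,l}$, where
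\[
C_{d,l}=\sum_{i\text{ even}}p_{d,l}(i)B_l+\sum_{i\text{ odd}}p_{d,l}(i)a'_iI
\]
and $p_{d,l}(i)$ is the probability of $J_i$ for the law $\mathrm{Beta}(l+q-1,d-l+1)$.

Let $u$ have this law, and let $\bar u$ be its mean. Then
\[
\bar u\,\mathrm E(1/u)=\frac{l+q-1}{d+q}\cdot\frac{d+q-1}{l+q-2}\le2 .
\]
By Markov's inequality, $u\in[\bar u/R,R\bar u]$ with probability at least $1-3/R$. Fix $R$ with $3R^{-1}\max_K|\zeta|\le\eps$, and take $i_0$ so large that each interval of this form meets at most one $J_i$. Then every $C_{d,l}$ with $l>L$ is within $\eps$ of a member of $\mathcal M$.

For fixed $l$, the law of $d\cdot u$ converges in total variation, as $d\to\infty$, to the Gamma law with shape $l+q-1$. Also $D_{i+1}/D_i\to\infty$. Hence there are $\eta'>0$ and $i_1$ such that
\[
\|C_{d,l}-w_lB_l\|\le\eps\quad\text{for }l\le L\text{ and }d\in\Lambda=\bigcup_{i\ge i_1,\ i\text{ even}}\bigl[D_i/(1+\eta'),(1+\eta')D_i\bigr].
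\]
We have $C_{d,1}=\zeta(d)I+w(d)Y$, with $|\zeta(d)-\zeta_*|\le\eps$ on $\Lambda$ and $w(D_i)\to w_1>0$ along even $i$. The number $\zeta(d)$ is the expectation of a fixed bounded function of $u$. So the same convergence in total variation shows that $\zeta\in SO$, with any value assigned at $d=0$.

\emph{Step 5: the element.} Let $T'=\bigoplus_{d\in\Lambda}T_d(c)$. On the sum of the blocks with $l=1$, the spectrum of $\Theta(T')$ lies in the closed disk of radius $1/3$ about $1$. On the sum of the other blocks it lies in the closed disk of radius $1/3$ about $0$. By Runge's theorem and the holomorphic functional calculus, there are polynomials $P_\nu$ such that $P_\nu(T')$ converges in norm to the projection onto the blocks with $l=1$.

Choose $\gamma\in SO$ supported in $\Lambda$ with $\gamma(D_i)=1$ for even $i\ge i_1$. Then
\[
A=\lim_\nu D_\gamma(\mathbf T_c-D_\zeta)P_\nu(\mathbf T_c)\in\cB(c)
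\]
acts as $\gamma(d)w(d)Y$ on the blocks with $l=1$ and as zero on the others. So $A^2=0$, and $A$ is not compact.

Put $c_j=c$. The restriction of $A^{(j)}$ to $\bigoplus_dH_{[d]}$ is $A$. On that subspace the generators of $\cN$ with index $j$ have finite rank, and the other generators vanish. Hence all elements of $\cN$ restrict to compact operators, and $A^{(j)}\notin\cN$.
\end{proof}

\subsection{Symbols with one singular point}

In the second construction $q\ge2$, and every matrix $T_d(c)$ is nilpotent. On $\bS$ put
\[
x=|z_1|^2,\qquad\tau=\frac{z_1\bar z_2}{\sqrt{x(1-x)}} .
\]
The function $\tau$ is smooth on the part of $\bP$ where $0<x<1$, and $|\tau|\le1$. The set $\{x=1\}$ is a single point of $\bP$. For $s\ge1$, the matrix $T_d(h(x)\tau^s)$ maps the normalized monomial $e_\alpha$ to a multiple of $z_1^sz_2^{-s}e_\alpha$, or to zero. So it raises $\alpha_1$ by $s$.

Fix a smooth function $\chi\colon\bR\to[0,1]$, supported in $[-1,1]$, with $\chi(0)=1$. For $0<y<1$ and a large integer $p$ let
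\[
D=\Bigl\lfloor\frac{p^2}{y(1-y)}\Bigr\rfloor,\qquad
v_{y,p}=\chi\Bigl(\frac{D(x-y)}p\Bigr)\,\frac1p\sum_{s=p}^{2p-1}\tau^s,\qquad V_d=T_d(v_{y,p}).
\]
Note that $|v_{y,p}|\le1$ and $|(\tau-1)v_{y,p}|\le2/p$.

\begin{lem}\label{lem:volterra}
There are positive constants $C,\beta_1,\beta_2,\ldots$, independent of $y$, such that for each $y$, each $N\ge1$ and all sufficiently large $p$:
\begin{enumerate}
\item[(a)] $\|V_d^N\|\le Ce^{-N^2}$ for $D/2\le d\le2D$;
\item[(b)] there are unit vectors $f,f'\in\bH_D$ with $\pdi{V_D^Nf,f'}\ge\beta_N$ and $\pdi{V_D^rf,f'}=0$ for all $r>N$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $|\alpha|=d$. With respect to $|e_\alpha|^2d\sigma$, the variable $x$ has the law $\mathrm{Beta}(\alpha_1+1,d-\alpha_1+q-1)$, which increases stochastically with $\alpha_1$. Put $\xi=d(x-y)/p$. Let $p\to\infty$, with $D/2\le d\le2D$ and $(\alpha_1-yd)/p$ bounded. By Stirling's formula, the density of $\xi$ differs by $o(1)$, locally uniformly and hence in $L^1$, from the normal density with mean $(\alpha_1-yd)/p$ and variance $d/D$.

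(a) For $r\in\bZ$ let $E_r$ be the projection onto the span of the $e_\alpha$ with $\alpha_1\ge yd+rp$. Then
\[
V_dE_r=E_{r+1}V_dE_r,\qquad(I-E_{r+1})V_d=(I-E_{r+1})V_d(I-E_r).
\]
The symbol vanishes where $|\xi|>2$, and the monomials are orthogonal for every weight depending only on $x$. So $\|V_dE_r\|^2$ is at most the largest probability of $\{\xi\le2\}$ among the $\alpha$ with $\alpha_1\ge yd+rp$. The same argument applies to $V_d^*(I-E_{-r})$. Since the variance is at most $2$, for fixed $r\ge2$ and large $p$ we obtain
\[
\|V_dE_r\|,\ \|(I-E_{-r})V_d\|\le e^{-(r-2)^2/8}.
\]
Now write $V_d^{2l}=V_d^lE_0V_d^l+V_d^l(I-E_0)V_d^l$, and note that
\[
V_d^lE_0=(V_dE_{l-1})\cdots(V_dE_0),\qquad
(I-E_0)V_d^l=\bigl((I-E_0)V_d\bigr)\cdots\bigl((I-E_{1-l})V_d\bigr).
\]
As $\|V_d\|\le1$, we get $\|V_d^{2l+1}\|\le\|V_d^{2l}\|\le2\exp\bigl(-\frac18\sum_{r=2}^{l-1}(r-2)^2\bigr)$. The exponent is cubic in $l$, so (a) follows.

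(b) Let $e_{(a)}$ be the normalized monomial $z_1^az_2^{D-a}$, and let $\phi_a$ be the corresponding density of $x$. The span of the $e_{(a)}$ is invariant under $V_D$. With respect to $\sigma$ the variables $x$ and $|\tau|$ are independent, and $m_a=\int|\tau|^{2(D-a)}d\sigma=\binom{D-a+q-2}{q-2}^{-1}$. Hence, for $p\le s<2p$,
\[
\pdi{V_De_{(a)},e_{(a+s)}}=\frac1p\sqrt{\frac{m_a}{m_{a+s}}}\int_0^1\chi\Bigl(\frac{D(x-y)}p\Bigr)\sqrt{\phi_a(x)\phi_{a+s}(x)}\,dx\ \ge0,
\]
and the remaining entries are zero. Put $a_0=\lfloor yD\rfloor$. For $0\le a-a_0\le(N+1)p$ we have $m_a/m_{a+s}\to1$. So, by the normal approximation, these entries are at least $b/p$ for large $p$, where $b>0$ depends only on $N$ and $\chi$. Take
\[
f=p^{-1/2}\sum_{0\le a-a_0<p}e_{(a)},\qquad f'=p^{-1/2}\sum_{Np\le a-a_0<(N+1)p}e_{(a)} .
\]
Then $V_D^rf\perp f'$ for $r>N$. Consider the chains which start at $a_0+u_0$ and make steps $p+u_1,\ldots,p+u_N$, where $u_i\ge0$ and $u_0+\cdots+u_N<p$. There are $\binom{p+N}{N+1}\ge p^{N+1}/(N+1)!$ of them. Each contributes at least $p^{-1}(b/p)^N$ to $\pdi{V_D^Nf,f'}$. So we may take $\beta_N=b^N/(N+1)!$.
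\end{proof}

Given a point $\zeta_0$ and a polynomial $P$, we write $P^{[r]}=P^{(r)}(\zeta_0)/r!$.

\begin{lem}\label{lem:approx}
Let $S\subset\bC$ be compact, let $\xi_0\notin\widehat S$, and let $\zeta_0$ be a point of $\widehat S$ nearest to $\xi_0$. Then there are polynomials $P_\nu$ such that
\[
\max_S|P_\nu|+\sum_{r\ge1}e^{-r^2}\bigl|P_\nu^{[r]}-\delta_{r,1}\bigr|\longrightarrow0 .
\]
\end{lem}
\begin{proof}
Let $\varrho$ be a complex measure on $S$, and let $b_r=O(e^{-r^2})$ be such that $\int P\,d\varrho+\sum_{r\ge1}b_rP^{[r]}=0$ for all polynomials $P$. By the Hahn--Banach theorem, it suffices to show that $b_1=0$.

The function $G(w)=\sum_{r\ge1}b_rw^r$ is entire of order zero. Testing with the powers of $z-\zeta_0$ gives
\[
G\Bigl(\frac1{\xi-\zeta_0}\Bigr)=-\int_S\frac{\xi-\zeta_0}{\xi-z}\,d\varrho(z)
\]
for large $\xi$, and hence for all $\xi$ in the connected set $\bC\setminus\widehat S$. For $\xi$ on the segment $(\zeta_0,\xi_0]$ we have $\dist(\xi,\widehat S)=|\xi-\zeta_0|$, so the integral is bounded by $\|\varrho\|$. Thus $G$ is bounded on a ray. By the Phragm\'en--Lindel\"of principle, an entire function of order less than $1/2$ with this property is constant.
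\end{proof}

\begin{thm}\label{thm:two}
Let $k_j\ge2$, and let $K$ be the closure of a bounded domain $\Omega\subset\bC$ such that $\widehat K$ is not convex. There is a symbol $c_j$ with $R(c_j)=K$, smooth on $\bP$ except at one point, such that $\Rad\cT\ne\clos(\Nil\cT)$ for any choice of the other symbols.
\end{thm}
\begin{proof}
\emph{Step 1: an analytic disk which leaves $\widehat K$.} Assume that $0\in\Omega$, and let $\Psi\colon\bD\to\Omega$ be the universal covering map with $\Psi(0)=0$. Since $\widehat K$ is closed and not convex, some convex combination of points of $\Omega$ lies outside $\widehat K$. By smoothing a step function, we find a smooth $1$-periodic function $\phi\colon\bR\to\bD$ such that
\[
F(w)=\int_0^1\Psi(\phi(s)w)\,ds
\]
satisfies $F(1)\notin\widehat K$. The function $F$ is holomorphic near $\overline\bD$, and $F(0)=0$. Put $S=K\cup F(\overline\bD)$.

The boundary of $\widehat S$ is not contained in $K$, since otherwise $\widehat S\subset\widehat K$. Choose $\xi_0\notin\widehat S$ very close to a point of $\partial\widehat S\setminus K$, and let $\zeta_0\in\widehat S$ be nearest to $\xi_0$. Then $\zeta_0\in\partial\widehat S\setminus K\subset F(\overline\bD)$. As $F$ is open, $\zeta_0\in F(\bT)$. Multiplying $\phi$ by a unimodular constant, which does not change $S$, we may assume that $\zeta_0=F(1)$. Finally, fix $\eps\in(0,1)$ smaller than the distance from $\Psi(\|\phi\|_\infty\overline\bD)$ to $\partial\Omega$.

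\emph{Step 2: the symbol.} We construct inductively numbers $0=x_0<x_1<\cdots<1$ and smooth functions $c^{(i)}$ with values in $\Omega$, supported in $\{x_{i-1}<x<x_i\}$.

At stage $i$, take two smooth functions $\rho_i,\rho_i'$ with values in $[0,1]$ and disjoint compact supports in $(x_{i-1},1)$. We require that $\rho_i=1$ near some point $y_i$ and that $\max\rho_i'=1$. Put
\[
u_i=\Psi\bigl((1-1/i)\rho_i'(x)\tau\bigr),\qquad
g_i=c^{(1)}+\cdots+c^{(i-1)}+u_i+F(\rho_i(x)\tau).
\]
The function $g_i$ is smooth and takes values in $S$.

Next choose $p_i$ large. Let $v_i=v_{y_i,p_i}$, let $D_i$ be the corresponding degree, and let $\Lambda_i=[D_i/2,2D_i]$. We require that $D_i>4D_{i-1}$, that $\rho_i(x)=1$ on the support of $v_i$, that Lemma \ref{lem:volterra} applies for all $N\le i$, and that
\begin{equation}\label{stage}
\eta_d(g_i)\le1/i\quad(d\in\Lambda_i),\qquad\|(g_i-\zeta_0)v_i\|_\infty\le1/i .
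\end{equation}
The last condition can be met because $(g_i-\zeta_0)v_i=(F(\tau)-F(1))v_i=O(1/p_i)$.

Expanding $\Psi$ in its power series, we see that $\Psi(\phi(Lx)\rho_i(x)\tau)$ tends to $F(\rho_i(x)\tau)$ in the weak$^*$ topology as $L\to\infty$. Choose $L=L_i$ so that the matrices $T_d$ of these two functions differ by at most $1/i$ in norm for all $d\le2D_i$. Set
\[
c^{(i)}=u_i+\Psi\bigl(\phi(L_ix)\rho_i(x)\tau\bigr)+\eps v_i .
\]
This function takes values in $\Omega$, by the choice of $\eps$. To finish the stage, take $x_i>1-1/i$, to the right of the supports of $\rho_i$ and $\rho_i'$, such that $N_d\,\sigma(\{x>x_i\})\le1/i$ for $d\le2D_i$.

Let $c=\sum_ic^{(i)}$. It is smooth where $x<1$, and the terms $u_i$ ensure that $R(c)=K$. Each $c^{(i)}$ is a series in positive powers of $\tau$ with coefficients depending on $x$. So $T_d(c)$ strictly raises $\alpha_1$, and it is nilpotent for every $d$. By construction and \eqref{kernel},
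\begin{equation}\label{split}
\|T_d(c)-T_d(g_i)-\eps T_d(v_i)\|=O(1/i),\qquad d\in\Lambda_i .
\end{equation}

\emph{Step 3: a radical element.} Consider the $C^*$-algebra of bounded families of operators on $\bH_d$, $d\in\Lambda=\bigcup_i\Lambda_i$, modulo the families tending to zero. Let $t$, $\sg$ and $\sv$ be the classes of the families equal to $T_d(c)$, $T_d(g_i)$ and $\eps T_d(v_i)$ for $d\in\Lambda_i$. By \eqref{semi}, \eqref{stage}, \eqref{split} and Lemma \ref{lem:volterra},
\[
t=\sg+\sv,\qquad\sg\sv=\sv\sg=\zeta_0\sv,\qquad\|P(\sg)\|\le\max_S|P|,\qquad\|\sv^r\|\le Ce^{-r^2}
\]
for all polynomials $P$ and all $r\ge1$. The first two relations give
\begin{equation}\label{taylor}
P(t)=P(\sg)+\sum_{r\ge1}P^{[r]}\sv^r,\qquad P(t)\sv=\sum_{r\ge0}P^{[r]}\sv^{r+1}.
\end{equation}
Take the polynomials $P_\nu$ from Lemma \ref{lem:approx}. Since $0\in S$, we may subtract constants so that $P_\nu(0)=0$. By \eqref{taylor}, $P_\nu(t)\to\sv$.

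Define $\gamma\in SO$ by $\gamma(d)=1-|\log_2(d/D_i)|$ on $\Lambda_i$ and $\gamma=0$ outside $\Lambda$. Let $W_d=\gamma(d)\eps T_d(v_i)$ on $\Lambda_i$, and $W_d=0$ outside $\Lambda$. Put $A_\nu=D_\gamma P_\nu(\mathbf T_c)$. After passing to a subsequence, there are $d_1<d_2<\cdots$ such that $\|(A_\nu)_d-W_d\|<2^{-\nu}$ for $d\ge d_\nu$. The series
\[
A=A_1+\sum_{\nu\ge1}D_{1_{[d_{\nu+1},\infty)}}(A_{\nu+1}-A_\nu)
\]
converges in $\cB(c)$, and $A_d=(A_\nu)_d$ for $d_\nu\le d<d_{\nu+1}$. Thus $\|A_d-W_d\|\to0$. Every block $A_d$ is nilpotent, being a polynomial in $T_d(c)$ without constant term. So finitely many blocks do not affect the spectral radius, and
\[
\rad(A)\le\limsup_{d\to\infty}\|A_d^r\|^{1/r}\le C^{1/r}e^{-r}\qquad\text{for every }r\geq1 .
\]
Hence $\rad(A)=0$. With $c_j=c$, we get $A^{(j)}\in\Rad\cT$.

\emph{Step 4: separation from the nilpotents.} Fix a free ultrafilter $\omega$ on the set of stages $i$, and pass to the ultraproduct of the algebras $\cL(\bH_{D_i})$. We keep the letters $t$ and $\sv$ for the images of these elements. For $B\in\cT$ let $B_\omega$ be the class of $(B|_{H_{[D_i]}})_i$. The map $B\mapsto B_\omega$ is a contractive homomorphism, and $(A^{(j)})_\omega=\sv=\lim_\nu P_\nu(t)$.

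If $B\in\tT$, then $B_\omega=P(t)$ for a scalar polynomial $P$. Lemma \ref{lem:volterra}(b) provides bounded functionals $\varphi_N$ on the ultraproduct such that $\varphi_N(\sv^N)\ne0$ and $\varphi_N(\sv^r)=0$ for $r>N$. Applying $\varphi_1,\varphi_2,\ldots$ in turn to the second identity in \eqref{taylor}, we find constants $C_r$ with
\[
|P^{[r]}|\le C_r\|P(t)\|,\qquad r\ge0 .
\]
Therefore $B\mapsto\sum_rP^{[r]}X^r$ is well defined on $\tT$. It extends to a homomorphism $\Phi\colon\cT\to\bC[[X]]$ whose $r$-th coefficient is bounded by $C_r\|B_\omega\|$. The ring $\bC[[X]]$ has no nonzero nilpotents, so $\Phi$ vanishes on $\clos(\Nil\cT)$. On the other hand, the coefficient of $X$ in $\Phi(A^{(j)})$ is $\lim_\nu P_\nu^{[1]}=1$.
\end{proof}

\section{The radical and the essential range}\label{sec:range}

Combining the preceding sections, we obtain the main result. Recall that $k_m$ is the dimension of the largest block, and that $c_j$ is necessarily constant if $k_j=1$.

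\begin{thm}\label{thm:main}
Let $\lambda>-1$ and $k_m\ge3$, and let $K\subset\bC$ be a nonempty compact set. Consider all algebras $\cT=\cT_\lambda(\mathbf d)$ for which each $c_j$ is constant or has essential range $K$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\tT\cap\Rad\cT$ is dense in $\Rad\cT$ for all these algebras;
\item[(ii)] $\Rad\cT=\cN$ for all these algebras;
\item[(iii)] $K$ lies on a line, or $\widehat K$ is convex.
\end{enumerate}
If $K$ is the closure of a bounded domain, the equivalence holds whenever $k_m\ge2$, and the three conditions are also equivalent to:
\begin{enumerate}
\item[(iv)] $\Nil\cT$ is dense in $\Rad\cT$ for all these algebras.
\end{enumerate}
\end{thm}
\begin{proof}
Conditions (i) and (ii) are equivalent by Theorem \ref{thm:poly}. Under (iii) all the symbols are admissible, so (ii) holds by Theorem \ref{thm:adm}. If $k_m\ge3$, then (ii) implies (iii) by Theorem \ref{thm:three}. Finally, (ii) implies (iv) by \eqref{chain}. For closures of domains and $k_m\ge2$, (iv) implies (iii) by Theorem \ref{thm:two}.
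\end{proof}

\begin{cor}
The density theorem \eqref{density} holds for all bounded measurable symbols if and only if $k_1=\cdots=k_m=1$. It always holds if each $c_j$ takes at most two values. If $k_m\ge3$, it fails for some symbol with three values.
\end{cor}
\begin{proof}
Constant and two-valued symbols are admissible. For the failures, apply Theorem \ref{thm:two} to a nonconvex Jordan domain and Theorem \ref{thm:three} to three noncollinear points.
\end{proof}

For continuous symbols, Theorems \ref{thm:poly} and \ref{thm:adm} recover the density theorem of \cite{R22}, and they give generators of $\tT\cap\Rad\cT$ in all cases. They apply equally to pseudo-homogeneous symbols with no regularity at all. Theorem \ref{thm:two} shows that the continuity assumption of \cite{R22} cannot be dropped at even one point of $\bP$.

We have not settled the implication (ii)$\Rightarrow$(iii) when $k_m=2$ and $K$ is not the closure of a domain, for instance when $K$ consists of three points. The proof of Theorem \ref{thm:three} needs a third variable, and that of Theorem \ref{thm:two} needs analytic disks inside $K$.

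\end{document}
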